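\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem*{transf}{\textit{The Reduced Transformation of Either Parity}}
\newtheorem*{Th}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\t}{{\operatorname{t}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title{The Closure of the Pfaffian and Grammian Solutions of the
Manin-Radul-Mathieu SUSY KdV and SUSY sine-Gordon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which solutions of the Manin-Radul-Mathieu supersymmetric KdV
equation and of the supersymmetric sine-Gordon equation can be approximated by
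vectorial binary Darboux transformations. On a convex space-time domain, the
limits of the Pfaffian transforms of a smooth solution are exactly the smooth
solutions with the same body. With odd eigenfunctions, every smooth solution is
a limit. In particular, an explicit family of multi-supersolitons is dense in
the space of all smooth solutions.
\end{abstract}

\section{Introduction}

The best known supersymmetric extension of the Korteweg-de Vries (KdV) equation
is that of Manin, Radul and Mathieu \cite{mr,mathieu},
\begin{equation}\label{kdv}
4\alpha_t=\alpha_{xxx}+3(\alpha D\alpha)_x,\qquad
D=\partial_\theta+\theta\partial_x .
\end{equation}
It shares its spectral problem with the SUSY sine-Gordon equation
\begin{equation}\label{sg}
DD_t\Phi=\sin\Phi,\qquad D_t=\partial_{\theta_t}+\theta_t\partial_t .
\end{equation}
Liu and Ma\~nas \cite{lm} produced new solutions of both equations from a given
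one by means of Pfaffians built from even eigenfunctions. Multi-supersolitons
were later obtained by Hirota's method \cite{crg,grc} (see \cite{dj} for a recent
classification), by nonlinear superposition \cite{lx} and by iterated Darboux
transformations \cite{shs}. Odd eigenfunctions were used by Li and Nimmo
\cite{ln} in the binary transformation of the unreduced Manin-Radul system, and by
Xue, Levi and Liu \cite{xll} in an elementary transformation of \eqref{kdv}.

These works construct particular solutions. As far as we know, it has not been
determined how much of the solution space they reach. For linear equations with
constant coefficients, Malgrange \cite{mal} showed that exponential polynomial
solutions are dense among the smooth solutions on a convex open set, and limits of
ordinary KdV solitons were studied in \cite{mar,gkz}. Here we answer the question
for \eqref{kdv} and \eqref{sg}. The Pfaffians of \cite{lm}, taken with an even
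number of eigenfunctions, never change the body of a solution, and we prove that
this is the only obstruction to approximating by them. For odd eigenfunctions
there is no obstruction. The seed solution is arbitrary, and no decay,
periodicity, smallness or analyticity is assumed. The proof draws on the formal
diagonalization of Drinfeld and Sokolov \cite{ds}, dressing by rational loops
\cite{tu}, and the realization of rational matrices and Darboux matrices as
transfer functions \cite{bgk,sak}.

We begin in \S 2 by deriving the reduced transformation for both parities. In \S 3
we show that its Darboux matrix can be prescribed almost freely at one point. The
main theorem is proved in \S 4. In \S 5 we dress the zero solution and obtain a
dense family of explicit multi-supersolitons and multi-superkinks.

\section{Vectorial binary Darboux transformations of either parity}

Let $\Lambda$ be a complex Grassmann algebra with finitely many generators, and
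let $z=(x,t)$ run over a convex open set $U\subset\R^2$. Superfields are smooth
functions on $U$ with values in $\Lambda[\theta]$ or $\Lambda[\theta,\theta_t]$.
The field $\alpha$ is odd, while $\Phi$ is even and is taken modulo $2\pi$. Complex
conjugation acts on numerical coefficients only. The \emph{body} of a superfield
is obtained by setting all odd generators, $\theta$ and $\theta_t$ included, to
zero. The body of a solution means that of $u:=D\alpha$ or of $\Phi$. We fix
$z_0\in U$; values at $z_0$ are always taken at $\theta=\theta_t=0$.

We write the linear systems of \cite{lm} for a sequence $\psi_n$ with
$\psi_{n+4}=\lambda\psi_n$. For KdV they are
\begin{equation}\label{lkdv}
\begin{gathered}
D\psi_0=\psi_1,\quad D\psi_1=\psi_2,\quad D\psi_2=\psi_3,\quad
D\psi_3=\psi_4-\alpha\psi_1,\\
\partial_t\psi_0=\psi_6+\tfrac12\alpha\psi_3-\tfrac14\alpha_x\psi_1,
\end{gathered}
\end{equation}
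with $n\ge0$ and $\lambda\in\cC:=\C$. For sine-Gordon put $f=\I\Phi$ and extend
$(f_0,\dots,f_3)=(0,f,0,-f)$ periodically. The system is
\begin{equation}\label{lsg}
D\psi_n=\psi_{n+1}+(Df_n)\psi_n,\quad D_t\psi_n=b_n\psi_{n-1},\quad
b_n=\tfrac12(-1)^{n+1}e^{f_n-f_{n-1}},
\end{equation}
with $n\in\mathbb Z$ and $\lambda\in\cC:=\C\setminus\{0\}$. Its compatibility
condition $DD_tf_n=b_n+b_{n+1}$ is \eqref{sg}. We identify $\psi$ with the column
$(\psi_0,\dots,\psi_3)^\t$. The fundamental matrix $\Psi$ with $\Psi(z_0)=1$ is
holomorphic in $\lambda\in\cC$. Like every \emph{supermatrix} below, it is
$4\times4$ and its $(i,j)$ entry has parity $i+j$.

Let $\xi$ be a solution with eigenvalue $\nu$ and parity $p$, which means that
$\xi_n$ has parity $p+n$. Put $\e=(-1)^p$ and
\[
\langle\xi,\psi\rangle=\xi_2\psi_2+\e(\xi_3\psi_1-\xi_1\psi_3)-\xi_0\psi_4 .
\]
Substitution of the linear systems shows that this pairing is constant if
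$\nu=\lambda$, and that otherwise $\omega=\langle\xi,\psi\rangle/(\nu-\lambda)$
satisfies
\begin{equation}\label{pot}
\begin{aligned}
D\omega&=\e\xi_0\psi_1,\\
D_t\omega&=b_0\xi_{-1}\psi_0&&\text{(sine-Gordon)},\\
\omega_t&=\lambda\omega_x+\langle\xi_x,\psi\rangle+\tfrac12\alpha\xi_1\psi_2\\
&\quad+\tfrac\e2\big(u\xi_1\psi_1+\alpha\xi_0\psi_3-\alpha\xi_2\psi_1
-\tfrac12\alpha_x\xi_0\psi_1\big)&&\text{(KdV)}.
\end{aligned}
\end{equation}
Here $\omega_x=D(\e\xi_0\psi_1)$, so each right hand side is a finite sum
$\sum c_{ij}\xi_i\psi_j$ whose coefficients depend only on the seed solution.

Now let the $\xi_n$ be columns of length $N$ that solve the linear system with
$\xi_{n+4}=\ell\xi_n$. Here $\ell$ is a constant matrix with even entries,
invertible in the sine-Gordon case. Let $\Omega$ be an $N\times N$ matrix with
even entries that solves \eqref{pot} with $\psi_j$ replaced by $\xi_j^\t$ and obeys
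\begin{equation}\label{con}
\begin{aligned}
\Omega+\e\Omega^\t&=\xi_0\xi_0^\t,\\
\ell\Omega-\Omega\ell^\t&=\xi_2\xi_2^\t+\e(\xi_3\xi_1^\t-\xi_1\xi_3^\t)-\xi_0\xi_4^\t .
\end{aligned}
\end{equation}
We call $(\ell,\xi,\Omega)$ a \emph{datum of parity $p$}, and we require $N$ to be
even when $p=0$.

The equations for $\Omega$ are compatible and propagate \eqref{con}. Indeed, both
statements are bilinear identities in $\xi,\psi$ whose coefficients are (Laurent)
polynomials in $\nu,\lambda$. They hold for scalars $\nu\ne\lambda$, where $\omega$
is an explicit solution and
$\omega[\xi,\psi]+\e\omega[\psi,\xi]=\xi_0\psi_0$ for equal parities. They
therefore survive the replacement of $\nu$ and $\lambda$ by left multiplication by
$\ell$ and right multiplication by $\ell^\t$. Thus any $\ell$, $\xi(z_0)$,
$\Omega(z_0)$ subject to \eqref{con} determine a datum.

Where $\Omega$ is invertible, put $s_{ij}=\xi_i^\t\Omega^{-1}\xi_j$. Then
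$D\ln\det\Omega=\e s_{10}$, and \eqref{con} gives
\begin{align}
(-1)^{(p+i)(p+j)}s_{ji}+\e s_{ij}&=(-1)^{p(p+i)}s_{0i}s_{0j},\label{s1}\\
s_{i,j+4}-s_{i+4,j}&=s_{i2}s_{2j}+\e(s_{i3}s_{1j}-s_{i1}s_{3j})-s_{i0}s_{4j}.\label{s2}
\end{align}
We have $s_{00}=0$. For $p=1$ this holds because $s_{00}$ is nilpotent and
$2s_{00}=s_{00}^2$. For $p=0$ it follows from
$\det\Omega=\det(-\Omega^\t)=(1-s_{00})\det\Omega$. Hence $s_{10}=-\e s_{01}$.

Consider first KdV. It is the Lax equation $L_t=[B,L]$ with
$L=\partial_x^2+\alpha D$ and $B=(L^{3/2})_+$, and \eqref{lkdv} says
$L\psi_0=\lambda\psi_0$, $\partial_t\psi_0=B\psi_0$. Introduce the column of
pseudodifferential operators $\mathsf w=\e D^{-1}\xi_0D=\xi_0-D^{-1}\xi_1$. For a
differential operator $P$ put $[P]=P-P(\xi_0^\t)\Omega^{-1}\mathsf w$, and let
\[
X=[1]=1+s_{10}D^{-1}+\cdots .
\]
From $D\circ\Omega^{-1}\mathsf w=\e\Omega^{-1}\xi_0[D]$ we get
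\[
D[D^n]=[D^{n+1}]-(-1)^n(D^n\xi_0)^\t\Omega^{-1}\xi_0\,[D].
\]
So $[D]=DX$, and each $[D^n]$ with $n\geq1$ is a differential operator times $DX$.

Write $\langle\xi,\psi\rangle=C\psi_0$ and $\omega_t=C'\psi_0$ with differential
operators $C,C'$, eliminating $\lambda$ through $\lambda\psi_0=L\psi_0$. A
differential operator that kills all eigenfunctions of $L$ is zero. Hence
\eqref{pot} yields $\ell\mathsf w-\mathsf wL=C$ and $\mathsf w_t+\mathsf wB=C'$.
Together with $\ell\Omega-\Omega\ell^\t=C(\xi_0^\t)$ and $\Omega_t=C'(\xi_0^\t)$,
these give
\[
XL=[L]+\xi_0^\t\Omega^{-1}[C],\qquad X_t+XB=[B]-\xi_0^\t\Omega^{-1}[C'].
\]
Thus $\hat L=XLX^{-1}$ and $\hat B=(X_t+XB)X^{-1}$ are differential operators.
Since $L$ and $C$ have no term of order zero, neither has $\hat L$, and
$\hat L=\partial_x^2+(\alpha-2\partial_xs_{10})D$. Since $\hat B-\hat L^{3/2}$ has
negative order, $\hat L_t=[\hat B,\hat L]$ is again \eqref{kdv}.

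For sine-Gordon put $\Delta=1-\e s_{1,-1}$. From \eqref{lsg}, \eqref{pot} and
$s_{00}=0$ we find $D_ts_{10}=b_0(\Delta-1)$, that is,
\begin{equation}\label{mout}
\e DD_t\ln\det\Omega=\tfrac12e^f(\Delta-1).
\end{equation}
The sequence $\xi'_n=\xi_{n+2}$ solves \eqref{lsg} with $-f$ in place of $f$. The
matrix
\[
\Omega'=\e(\Omega^\t\ell^\t+\xi_1\xi_3^\t)
\]
satisfies $D\Omega'=\e\xi_2\xi_3^\t$, $D_t\Omega'=b_2\xi_1\xi_2^\t$ and
$\Omega'+\e\Omega'^\t=\xi_2\xi_2^\t$. So \eqref{mout} also holds for
$-f,\Omega',\Delta'$. As $\Omega'^\t=\e\ell(\Omega-\e\xi_{-1}\xi_1^\t)$ and
$\xi_{\pm1}$ have parity $p+1$, we have
$\det\Omega'=\Delta^{-\e}\det(\e\ell\Omega)$. Moreover
$\Omega''=\ell\Omega\ell^\t$, whence $\Delta'=\Delta^{-1}$. Subtracting the two
versions of \eqref{mout} shows that $\hat f=f+\ln\Delta$ solves
$DD_t\hat f=\sinh\hat f$. We have proved:

\begin{transf}
Every datum produces a new solution of \eqref{kdv} or \eqref{sg},
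\[
\hat\alpha=\alpha-2\e D^3\ln\det\Omega,\qquad
e^{\I(\hat\Phi-\Phi)}=\Delta=
\Big(\frac{\det(\e\ell\Omega)}{\det\Omega'}\Big)^{\e}.
\]
It is regular where $\Omega$ and, for sine-Gordon, $\Delta$ are invertible.
\end{transf}

For $p=0$ put $S=\Omega-\Omega^\t$ and $S'=\Omega'-\Omega'^\t$. Then
$\det(2\Omega)=(\Pf S)^2$, and we obtain the \emph{Pfaffian transforms}
\[
\hat\alpha=\alpha-4D^3\ln\Pf S,\qquad
e^{\I(\hat\Phi-\Phi)}=\det\ell\,\Big(\frac{\Pf S}{\Pf S'}\Big)^2 .
\]
These are the formulae of \cite{lm}. The second becomes
$\hat\Phi-\Phi=4\arg\Pf S$ under the reality conditions on the data used there,
which we do not impose. For $p=1$ we speak of \emph{Grammian transforms}; for KdV
they are a reduction of the transformations of \cite{ln}.

\begin{lem}\label{body}
A Pfaffian transform has the same body as its seed.
\end{lem}
\begin{proof}
The vectors $\xi_{\pm1}$ are odd, so $\Delta$ has body $1$. For KdV we pass to
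bodies throughout. Then $\Omega_x=\xi_0\xi_2^\t$ and
\[
\partial_x^2\ln\det\Omega=\partial_xs_{20}=s_{40}+s_{22}-s_{20}^2 .
\]
This vanishes, because \eqref{s1} and \eqref{s2} give $2s_{22}=2s_{40}=s_{20}^2$.
\end{proof}

\section{Darboux matrices with prescribed initial value}

For a column $v=(v_0,\dots,v_3)^\t$ of parity $p$, let
$v^*=(-\lambda v_0,\e v_3,v_2,-\e v_1)$, so that $v^*\psi=\langle v,\psi\rangle$.
For $\lambda\ne0$ this is a nondegenerate supersymmetric form. Let $X^\dagger$ be
the adjoint of a supermatrix $X$ with respect to it. We call $X$
\emph{isometric} if $X^\dagger X=1$ and \emph{skew} if $X^\dagger=-X$. The matrix
$\Psi$ is isometric, and $(vw^*)^\dagger=\e wv^*$ for $v,w$ of parity $p$. Up to
signs, $\dagger$ fixes the matrix unit $e_{00}$ and, for $i,j>0$, exchanges
\begin{equation}\label{units}
e_{ij}\leftrightarrow e_{4-j,4-i},\qquad
e_{i0}\leftrightarrow\lambda^{-1}e_{0,4-i}.
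\end{equation}

Given a datum, let $\Xi$ be the $4\times N$ matrix with rows
$\xi_0^\t,\dots,\xi_3^\t$. Put $\Xi^*=(-\lambda\xi_0,\e\xi_3,\xi_2,-\e\xi_1)$ and
$R=(\ell-\lambda)\Omega$. The constraints \eqref{con} are equivalent to
\begin{equation}\label{pencil}
R+\e R^\t=\Xi^*\Xi\quad\text{for all }\lambda .
\end{equation}
It follows that the \emph{Darboux matrix}
\[
T=1-\Xi R^{-1}\Xi^*
\]
has inverse $T^\dagger=1-\e\Xi(R^\t)^{-1}\Xi^*$. Both are regular at
$\lambda=\infty$ and, for sine-Gordon, at $\lambda=0$. Expanding at these points,
\begin{equation}\label{read}
T(\infty)=1-\sum_{i=1}^3s_{i0}e_{i0},\qquad
T_{03}=\frac{s_{10}}\lambda+O(\lambda^{-2}),\qquad T_{11}(0)=\Delta .
\end{equation}

\begin{lem}\label{darb}
Let $\Omega$ be invertible along a segment issuing from $z_0$. On that segment:
\begin{enumerate}
\item $\Psi_T=T\Psi T(z_0)^{-1}$ is holomorphic and invertible for all
$\lambda\in\cC$.
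\item Each $s_{ij}$ is a polynomial in the Taylor coefficients of $T$ at $\infty$
and, for sine-Gordon, at $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\omega=(\ell-\lambda)^{-1}\Xi^*\psi$ and
$\chi_n=\psi_n-\xi_n^\t\Omega^{-1}\omega$, so that
$T\psi=(\chi_0,\dots,\chi_3)^\t$. If a derivative of $\omega$ is
$\sum c_{ij}\xi_i\psi_j$, the same derivative of $\Omega^{-1}\omega$ is
$\Omega^{-1}\sum c_{ij}\xi_i\chi_j$. So the derivatives of $\chi_n$ are finite
combinations of the $\chi_j$ with coefficients independent of $\lambda$. By
\eqref{con},
\[
\chi_{n+4}-\lambda\chi_n=s_{n0}\chi_4-s_{n2}\chi_2-\e(s_{n3}\chi_1-s_{n1}\chi_3).
\]
As $s_{00}=0$, this expresses every $\chi_j$ through $\chi_0,\dots,\chi_3$ with
coefficients holomorphic in $\cC$. Thus $\Psi_T$ is the normalized fundamental
matrix of a system holomorphic in $\cC$.

The $s_{ij}$ with $0\le i\le3$ are, up to sign, Taylor coefficients of $T-1$.
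Next, \eqref{s2} with $i=0$ gives the $s_{4j}$, and \eqref{s1} gives the $s_{ij}$
with $0\le j\le3$. The right hand side of \eqref{s2} is now known for all $i,j$,
so \eqref{s2} gives the remaining $s_{ij}$ by induction.
\end{proof}

The body of a supermatrix consists of two blocks, with indices $\{0,2\}$ and
$\{1,3\}$. Let $\cI$ be the two-sided ideal of supermatrices whose body vanishes
on the block with indices of parity $1-p$. We write $\equiv$ for congruence
modulo $\cI$. Put $\mathsf k=\diag(\sqrt\lambda,1,1,1)$.

\begin{lem}\label{real}
Let $T_0\equiv1$ be an isometric supermatrix over $\Lambda$, rational in
$\lambda$, such that $\mathsf kT_0\mathsf k^{-1}\to1$ as $\lambda\to\infty$. For
sine-Gordon assume also that $T_0$ is regular at $0$ and that $1+T_0(0)$ is
invertible. Then $T_0=T(z_0)$ for a datum of parity $p$ with $\Omega(z_0)$
invertible.
\end{lem}
\begin{proof}
The Cayley transform $Y=2(1-T_0)(1+T_0)^{-1}$ is skew and takes values in $\cI$.
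The matrix $Y\mathsf k^{-2}$ vanishes at $\infty$. For sine-Gordon it is regular
at $0$, since skewness gives $Y_{00}=0$ and $Y_{i0}=\pm\lambda Y_{0,4-i}$.

The matrices $vw^*\mathsf k^{-2}$, with $v,w$ constant columns of parity $p$, are
independent of $\lambda$. They span $\cI$ over $\C$, because products of two odd
elements span the even elements of zero body. Expanding $Y\mathsf k^{-2}$ in a
basis of such matrices and using $Y=\frac12(Y-Y^\dagger)$, we write $Y$ as a finite
sum of terms
\[
y(\lambda)(vw^*-\e wv^*).
\]
Each $y$ is a scalar rational function that vanishes at $\infty$ and, for
sine-Gordon, is regular at $0$.

By partial fractions, $y=\beta^\t(a-\lambda)^{-1}\gamma$, with complex columns
$\beta,\gamma$ and a complex matrix $a$ whose eigenvalues are the poles of $y$.
The term above then equals $\Xi\Sigma^{-1}\Xi^*$, where
\[
\Xi=(v\beta^\t,\;w\gamma^\t),\qquad
\Sigma=\begin{pmatrix}0&-\e(a^\t-\lambda)\\ a-\lambda&0\end{pmatrix}=-\e\Sigma^\t .
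\]
Juxtaposing the $\Xi$ and taking the direct sum of the $\Sigma$, we get
$Y=\Xi\Sigma^{-1}\Xi^*$ with $N$ even.

The matrix $R=\Sigma+\frac12\Xi^*\Xi$ is affine in $\lambda$ and satisfies
\eqref{pencil}. From $(1+\frac12Y)\Xi=\Xi\Sigma^{-1}R$ we obtain
\[
1-\Xi R^{-1}\Xi^*=(1+\tfrac12Y)^{-1}(1-\tfrac12Y)=T_0 .
\]
For the bodies, $\det R=\det\Sigma\,\det(1+\frac12Y)$, and the last factor tends
to $1$ at $\infty$. So the body of $\det R$ has degree $N$, and
$R=(\ell-\lambda)\Omega(z_0)$ with $\Omega(z_0)$ invertible. For sine-Gordon
neither factor vanishes at $0$, so $\ell$ is invertible.
\end{proof}

\section{The closure of the Pfaffian and Grammian transforms}

Besides the seed we now take a second smooth solution on $U$, the target, and mark
its objects with a tilde. If $p=0$ we assume that the two have the same body. If
$p=1$ we assume nothing. Fix a compact convex set $K\subset U$ with $z_0$ in its
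interior, and an integer $\sigma\geq1$.

With $\varsigma=\diag(1,-1,1,-1)$, the operators
$\delta=\partial_x,\partial_t,\varsigma D,\varsigma D_t$ obey the ordinary Leibniz
rule on supermatrices. Write the linear system as $\delta\Psi=A_\delta\Psi$, and
put $A=A_xdx+A_tdt$. On the block $\{0,2\}$ the body of $A$ is the same for all
solutions. On the block $\{1,3\}$ it depends only on the body of the solution.
Therefore $\tilde A\equiv A$. An \emph{intertwiner} is a supermatrix $M$ with
\begin{equation}\label{int}
\delta M=\tilde A_\delta M-MA_\delta\quad\text{for all }\delta .
\end{equation}
For a fixed $\lambda$, this means $M=\tilde\Psi M(z_0)\Psi^{-1}$.

Give $\lambda^ke_{ij}$ the \emph{degree} $4k+j-i$. The shift
$E:(\psi_n)\mapsto(\psi_{n+2})$ is skew, has degree $2$, and satisfies
$E^2=\lambda$. Define $X^{\rm c}(\lambda)=\overline{X(\bar\lambda)}$ for KdV and
$X^{\rm c}(\lambda)=E^{-1}\overline{X(\bar\lambda)}E$ for sine-Gordon. The
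operations $\dagger$ and ${\rm c}$ commute, and they preserve the degree and $\cI$.
For a real solution, $A^{\rm c}=A$. We call $X$ \emph{admissible} if it is
isometric, if $X\equiv1$, and if $X^{\rm c}=X$ whenever both solutions are real.
For sine-Gordon let $h=\diag(1,e^f,1,e^{-f})$.

\begin{lem}\label{formal}
There is an admissible formal intertwiner
$M^\infty=1+(\text{terms of negative degree})$ with coefficients smooth on $U$.
For KdV, $M^\infty_{03}=\rho\lambda^{-1}+\cdots$ with
$\tilde\alpha=\alpha-2\rho_x$. For sine-Gordon there is a second admissible formal
intertwiner, $M^0=\tilde hh^{-1}+(\text{terms of positive degree})$.
\end{lem}
\begin{proof}
We first work at $\theta=\theta_t=0$. The top term of $A_x$ is $E$, and
$\operatorname{ad}E$ is invertible on the matrices that anticommute with $E$.
Solving degree by degree as in \cite{ds}, we find a unique
$q=\exp(q_{-1}+q_{-2}+\cdots)$, with $q_{-j}$ of degree $-j$ and anticommuting with
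$E$, such that the $x$-component of $A'=q^{-1}Aq-q^{-1}dq$ commutes with $E$. The
$q_{-j}$ are skew. By flatness, the anticommuting part $Z$ of $A'_t$ obeys
$Z_x=[A'_x,Z]$. The top degree of this equation forces $Z=0$.

Let $A^0=E\,dx+\lambda E\,dt$ for KdV and $A^0=E\,dx$ for sine-Gordon. We claim
that $A'-A^0$ has negative degree.

For KdV, $A_x-E$ has negative degree, and hence so has $A'_x-E$. Flatness reads
\[
\partial_xA'_t=\partial_tA'_x+[A'_x-E,A'_t-\lambda E],
\]
an identity between differential polynomials in $\alpha$ and $u$. If the top term
of $A'_t-\lambda E$ had degree $\ge0$, it would be killed by $\partial_x$ and so be
constant. But it vanishes for $\alpha=u=0$.

For sine-Gordon, $A_t$ and hence $A_t'$ have negative degree, while
\[
\partial_x\psi_n=\psi_{n+2}+(Df_{n+1}-Df_n)\psi_{n+1}+(\partial_xf_n)\psi_n .
\]
The terms of degree $1$ and $0$ anticommute with $E$, since $f_{n+2}=-f_n$. The
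entries of the term of degree $1$ and of $q_{-1}$ are multiples of $Df$. As
$(Df)^2=0$, their products contribute nothing in degree $0$. The claim follows.

On the convex set $U$ we can now solve $dQ=(A'-A^0)Q$, $Q(z_0)=1$, degree by
degree. Then $Q$ commutes with $E$, and $m=qQ$ is isometric with
\begin{equation}\label{m}
dm=Am-mA^0 .
\end{equation}
Every step is unique. Hence $\tilde m\equiv m$, and $m^{\rm c}=m$ for a real
solution. So $\tilde mm^{-1}$ is admissible.

To restore the odd variables, put $\Theta=\Psi\,(\Psi|_{\theta=\theta_t=0})^{-1}$.
It is isometric, has body $1$, and is a Laurent polynomial in $\lambda$ by the
equations with $D$ and $D_t$. Then
$M^\infty=\tilde\Theta\tilde mm^{-1}\Theta^{-1}$ is an admissible formal
intertwiner. The matrices $A_{\varsigma D}$ and $\tilde A_{\varsigma D}$ have the
same top term, of degree $1$, and $A_{\varsigma D_t}$ has degree $-1$. So
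\eqref{int} shows that the coefficients of $\theta$, $\theta_t$ and
$\theta_t\theta$ in $M^\infty$ have degree $\le0$. The term of degree $0$ in
$M^\infty$ is diagonal with body $1$, and it commutes with $E$ by the
$x$-equation. It is thus both self-adjoint and isometric, so it equals $1$.

For KdV, three entries of the $x$-equation for $M=M^\infty$ are
\begin{align*}
\partial_xM_{03}&=M_{23}-M_{01},\\
\partial_xM_{01}&=M_{21}+M_{02}\alpha-(\lambda-u)M_{03},\\
\partial_xM_{21}&=\lambda M_{01}-\tilde\alpha M_{11}+M_{22}\alpha-(\lambda-u)M_{23}.
\end{align*}
The second gives $M_{21}(\infty)=\rho$. The other two then give
$2\rho_x=\alpha-\tilde\alpha$.

For sine-Gordon, $\varphi=h^{-1}\psi$ satisfies
\[
D_t\varphi_n=\tfrac12(-1)^{n+1}\varphi_{n-1}-(D_tf_n)\varphi_n,\qquad
D\varphi_n=e^{f_{n+1}-f_n}\varphi_{n+1}.
\]
The same argument applies with $x$ and $t$ exchanged, the degrees reversed, and
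$-\frac14E^{-1}$ in place of $E$. It produces $\tilde h^{-1}M^0h$.
\end{proof}

These series need not converge, so we replace them by true intertwiners on a
contour. For $r\geq 2$ let $\Gamma$ be the circle $|\lambda|=r^4$, together with
$|\lambda|=r^{-4}$ for sine-Gordon. The \emph{interior} is the disc or annulus
bounded by $\Gamma$, and the \emph{exterior} is the rest of the Riemann sphere.
Expand a function on $K\times\Gamma$ into terms $X_d$ of degree $d$ on each
circle. Let $\cW$ be the Banach algebra defined by the norms
\[
\sum_d\|X_d|_{\lambda=1}\|_{C^\sigma(K)}\,r^{\pm d}\quad\text{on }|\lambda|=r^{\pm4},
\]
with a submultiplicative $C^\sigma$ norm.

Define $M^{[J]}\in\cW$ by truncating $\ln M^\infty$ after degree $-J$ and
exponentiating. On the small circle, treat $\tilde h^{-1}M^0h$ likewise and restore
the factors $\tilde h$ and $h^{-1}$. Then $M^{[J]}$ is admissible and holomorphic
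in the exterior. It and its inverse stay bounded in $\cW$ as $r\to\infty$.

\begin{lem}\label{exact}
There is a constant $c$, depending only on $\sigma$, with the following property.
For fixed $J>c$ and all large $r$ there is an admissible intertwiner $M\in\cW$
with $\|M-M^{[J]}\|=O(r^{c-J})$.
\end{lem}
\begin{proof}
We treat the large circle; the small one is treated in the same way in the
variables $\varphi$. Put $\lambda=\mu^4$ and conjugate by
$\diag(1,\mu,\mu^2,\mu^3)$, so that a term of degree $d$ becomes proportional to
$\mu^d$. Then $A^0=E(1)\,d\phi$, where $\phi=\mu^2x+\mu^6t$ or $\phi=\mu^2x$.

We start at $\theta=\theta_t=0$. Let $m_J$ be $m$ truncated after degree $-J$. By
\eqref{m}, it gauges $A$ into $A^0+P$ with $P=O(r^{5-J})$ in $C^1(K)$, and
$\tilde P\equiv P$. The matrix $\tilde m_J(1+X)m_J^{-1}$ solves the $x$- and
$t$-equations of \eqref{int} exactly when
\begin{equation}\label{X}
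\nabla X=\mathsf P(1+X),\qquad
\nabla=d-d\phi\operatorname{ad}E(1),\quad\mathsf PX=\tilde PX-XP .
\end{equation}

Fix $\mu_0$ with $|\mu_0|=r$, and let $|\mu-\mu_0|<r^{-5}$. On this disc $\phi$
varies by $O(1)$. The operator $\operatorname{ad}E(1)$ is diagonalizable, with
eigenvalues $j=0,\pm2$. Choose a point $z_*\in K$, depending on $j$, at which
$\operatorname{Re}(j\phi)$ is maximal for $\mu=\mu_0$. On the $j$-th eigenspace
put $\cH=e^{j\phi}\cH_*e^{-j\phi}$, where $\cH_*$ is the homotopy operator of the
Poincar\'e lemma along segments from $z_*$. Then $\nabla\cH+\cH\nabla=1$ on
$1$-forms.

The exponentials in $\cH$ are $\exp\big(\tau j(\phi(z)-\phi(z_*))\big)$ with
$0\le\tau\le1$. They are bounded uniformly in $r$, by the choice of $z_*$. So $\cH$
is uniformly bounded, both in the norm $\sup|X|$ and in the norm
$\sup|X|+r^{-6}\sup(|X_x|+|X_t|)$.

For $J>5$ and large $r$, the Neumann series therefore solves
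$X=\cH\mathsf P(1+X)$. The solution is $C^1$ in $z$, holomorphic in $\mu$, of size
$O(r^{5-J})$, and has values in $\cI$. Let $Z=\nabla X-\mathsf P(1+X)$. Flatness of
$\nabla-\mathsf P$ gives $\nabla\big(\mathsf P(1+X)\big)=-\mathsf P\wedge Z$, and
the homotopy formula then gives $Z=\cH(\mathsf P\wedge Z)$. Hence $Z=0$, and
\eqref{X} holds.

Conjugating back and restoring the odd variables by $\tilde\Theta$ and $\Theta$,
we have intertwiners on short arcs of $\Gamma$. Equation \eqref{int} is linear and
contains no derivative in $\lambda$. So we may patch them by a partition of unity
on $\Gamma$, subordinate to the discs of half the radius, whose $k$-th angular
derivatives are $O(r^{6k})$. Call the result $M$.

At $\theta=\theta_t=0$ we have $M-M^{[J]}=O(r^{5-J})$. Each angular derivative
costs a factor $O(r^6)$, by Cauchy's estimates. So does each derivative
$\partial_x,\partial_t,D,D_t$, because the coefficients of \eqref{int} are
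$O(r^6)$ and $M^{[J]}$ solves \eqref{int} up to $O(r^{5-J})$, with all derivatives.
Two angular derivatives control the sum of the Fourier coefficients. This gives
the estimate in $\cW$.

Finally, replace $M$ by $\frac12(M+M^{\rm c})$ if both solutions are real, and
then replace $M$ by $M(M^\dagger M)^{-1/2}$, using the binomial series. This is
still an intertwiner, since $\Psi$ and $\tilde\Psi$ are isometric. It is
admissible, and it satisfies the same estimate because $M^{[J]}$ is admissible.
\end{proof}

We say that a solution on $U$ is a \emph{limit} of a family of solutions if, for
every compact $K\subset U$ and every $\sigma$, it can be approximated arbitrarily
well in $C^\sigma(K)$ by members of the family that are regular on $K$. Our main
result is the following.

\begin{Th}
Let $U\subset\R^2$ be open and convex, and take as seed any smooth solution of
\eqref{kdv} or of \eqref{sg} on $U$.
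\begin{enumerate}
\item A smooth solution on $U$ is a limit of Pfaffian transforms of the seed if
and only if it has the same body as the seed.
\item Every smooth solution on $U$ is a limit of Grammian transforms of the seed.
\end{enumerate}
In both cases the approximating solutions can be chosen real if the seed and the
target are real.
\end{Th}

\begin{proof}
Necessity in the first statement is Lemma \ref{body}. We prove the two
approximation statements together.

\emph{Step 1: factorization.} We split $\cW=\cW_+\oplus\cW_-$ into closed
subalgebras whose elements are holomorphic in the interior and in the exterior,
respectively. For KdV, $\cW_-$ is spanned by the $\lambda^ke_{ij}$ with $k<0$ and
by $e_{10},e_{20},e_{30}$, and $\cW_+$ is spanned by the other monomials. For
sine-Gordon, $\cW_+$ consists of the elements holomorphic in the annulus, and
$\cW_-$ of those with negative degrees on the large circle and nonnegative degrees
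on the small one. The projections $\Pi_\pm$ are bounded uniformly in $r$. Both
subalgebras are stable under ${\rm c}$ and, by \eqref{units}, under $\dagger$.

Fix $J>c+1$, take $M$ from Lemma \ref{exact}, and write $M(M^{[J]})^{-1}=1+Z$. As
usual \cite{cg}, we solve $F_+=1-\Pi_+(F_+Z)$ by iteration and put
$F_-=1+\Pi_-(F_+Z)$. Then
\begin{equation}\label{fac}
G:=F_+M=F_-M^{[J]},\qquad\|G-M^{[J]}\|=O(r^{c-J}).
\end{equation}
A factorization with $F_\pm$ and their inverses in $1+\cW_\pm$ is unique, so
$F_\pm$ and $G$ are admissible. With $g=G(z_0)$ we have
$M=\tilde\Psi F_+(z_0)^{-1}g\Psi^{-1}$.

\emph{Step 2: rational approximation.} Keep $r$ fixed and large. For an even
invertible constant $\kappa$ let
\[
d_\kappa=\diag\Big(1,\frac{\lambda-\kappa}{\lambda-\kappa^{-1}},1,
\frac{\lambda-\kappa^{-1}}{\lambda-\kappa}\Big).
\]
Take $\kappa=1$ for KdV and $\kappa=\exp\frac12(\tilde f-f)(z_0)$ for sine-Gordon.
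Then $d_\kappa$ is admissible, and $d_\kappa^{-1}g-1$ is an element of $\cW_-$ of
norm $O(1/r)$.

Let $Y$ be the Cayley transform of $d_\kappa^{-1}g$, and truncate it in degree. For
sine-Gordon this leaves two Laurent polynomials, $Y^\infty$ and $Y^0$, one on each
circle. We merge them into $(\lambda^lY^\infty+Y^0)/(\lambda^l+1)$ with $l$ large.
Undoing the Cayley transform and multiplying by $d_\kappa$, we obtain an admissible
rational $g'\in1+\cW_-$. It is invertible in the closed exterior and as close to
$g$ in $\cW$ as we wish.

The matrix $g'(\infty)$ is lower unitriangular. As $\lambda\to\infty$,
$\mathsf kg'\mathsf k^{-1}$ tends to the matrix $V_0$ obtained from $g'(\infty)$ by
deleting the entries $(i,0)$, $i>0$. This matrix commutes with $\mathsf k$. It is
isometric, since the pairing does not depend on $\lambda$ in the variables
$\mathsf k\psi$. For KdV, $T_0=V_0^{-1}g'$ thus meets the hypotheses of Lemma
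\ref{real}.

For sine-Gordon we must also exclude the eigenvalue $-1$ from the body of
$T_0(0)$. Its block $\{0,2\}$ is triangular with diagonal close to $1$. Its block
$\{1,3\}$ is the identity if $p=0$. If $p=1$, that block has determinant $1$ and a
nonzero upper left entry. Multiplying $g'$ on the right by $d_{\kappa'}$, with
$\kappa'\in\C$, makes its trace a nonconstant function of $\kappa'$. A suitable
$\kappa'$ of modulus $1$, close to $1$, makes the trace different from $-2$.

Lemma \ref{real} now provides a datum with $T(z_0)=T_0$. If $g'$ is close enough
to $g$, the intertwiner $M'=\tilde\Psi F_+(z_0)^{-1}g'\Psi^{-1}$ still satisfies the
estimate of Lemma \ref{exact}. Step 1 then yields an admissible
$G'=F'_+M'=F'_-M^{[J]}$ that obeys the estimate in \eqref{fac}.

\emph{Step 3: regularity on $K$.} Consider a segment in $K$ issuing from $z_0$,
up to the first point, if any, where $\Omega$ is singular. Before that point,
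\[
G'T^{-1}=F'_+\tilde\Psi F_+(z_0)^{-1}V_0\Psi_T^{-1}
\]
is holomorphic in the interior, by Lemma \ref{darb}. It is also holomorphic in the
exterior. Indeed, $G'$ is holomorphic there, and $T^{-1}=\Psi T_0^{-1}\Psi_T^{-1}$
has no exterior pole in $\cC$ and is regular at the points outside $\cC$. By
Liouville's theorem, $G'=VT$ with $V$ independent of $\lambda$.

The matrix $V$ is isometric and, as one sees at $\lambda=\infty$, lower
unitriangular. Since $V^\dagger=V^{-1}$ is independent of $\lambda$, \eqref{units}
forces $V_{i0}=0$ for $i>0$. By \eqref{read}, the other entries of $V$ are those of
$G'(\infty)$.

Now $G'$ is continuous on all of $K$, so each Taylor coefficient of $T=V^{-1}G'$
stays bounded along the segment. By Lemma \ref{darb}, so does each $s_{ij}$. By
\eqref{pot}, $d\ln\det\Omega$ is a finite combination of the $s_{ij}$ with smooth
coefficients. Hence the body of $\det\Omega$ cannot reach zero, and $\Omega$ is
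invertible on $K$.

\emph{Step 4: convergence.} By the form of $V$, rows $0$ and $1$ of $T$ and $G'$
coincide. Comparing \eqref{read} with Lemma \ref{formal} and \eqref{fac}, we obtain
in $C^\sigma(K)$
\[
s_{10}=\rho+O(r^{c+1-J})\ \ \text{(KdV)},\qquad
\Delta=e^{\tilde f-f}+O(r^{c-J})\ \ \text{(sine-Gordon)}.
\]
In particular $\Delta$ is invertible for large $r$. As $r\to\infty$,
$\hat\alpha\to\tilde\alpha$ in $C^{\sigma-1}(K)$ and $\hat\Phi\to\tilde\Phi$ in
$C^\sigma(K)$. Here $\sigma$ is arbitrary, and the sets $K$ exhaust $U$.

If both solutions are real, then $G'^{\rm c}=G'$. For KdV this makes $s_{10}$ real.
For sine-Gordon it gives $\bar\Delta=G'_{33}(0)$, which equals $\Delta^{-1}$
because $G'$ is isometric. So $\hat\alpha$ and $\hat\Phi$ are real.
\end{proof}

In particular, every smooth solution with body $u_0$ or $\phi_0$ is a limit of
Pfaffian transforms of the purely bosonic solution $\alpha=\theta u_0$ or
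$\Phi=\phi_0+\theta_t\theta\sin\phi_0$.

\section{Density of the multi-supersolitons and multi-superkinks}

On the zero background, the odd functions
\[
\xi(k,\zeta)=\begin{cases}
(\zeta+\theta)\exp(kx+k^3t)&\text{(KdV)},\\[1mm]
\big[(1-\frac12\theta_t\theta)\zeta+\theta-\frac1{2k}\theta_t\big]
\exp\big(kx-\frac t{4k}\big)&\text{(sine-Gordon)}
\end{cases}
\]
solve the linear systems with $\xi_0=\xi$, $\xi_1=D\xi$ and $\xi_{n+2}=k\xi_n$.
Take odd constants $\zeta_j$ and even constants $k_j,c_j$ in $\Lambda$, for
$j=1,\dots,N$, with all $k_i+k_j$ invertible. Put $\xi^j=\xi(k_j,\zeta_j)$ and
\[
W_{ij}=\frac{(D\xi^i)(D\xi^j)-k_j\xi^i\xi^j}{k_i+k_j},\qquad
\tau_\pm=\det(c_i\delta_{ij}\pm W_{ij}).
\]
Since $\langle\xi^i,\xi^j\rangle=-(k_i^2-k_j^2)W_{ij}$, the matrix
$\Omega=-\diag(c_j)-W$ defines an odd datum with $\ell=\diag(k_j^2)$. For $k_i=k_j$
the equations \eqref{pot} hold by continuity. The $(i,j)$ entry of
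$-\Omega-\xi_{-1}\xi_1^\t$ is $c_i\delta_{ij}-k_jW_{ji}/k_i$. So we obtain the
solutions
\begin{equation}\label{sol}
\alpha=2D^3\ln\tau_+,\qquad e^{\I\Phi}=\frac{\tau_-}{\tau_+},
\end{equation}
with no relation among the parameters. They are multi-supersolitons in determinant
form; compare the Hirota forms in \cite{crg,grc}.

\begin{cor}
Every smooth solution of \eqref{kdv} or \eqref{sg} on a convex open set is a limit
of the solutions \eqref{sol}.
\end{cor}
\begin{proof}
By the Theorem, it suffices to approximate a Grammian transform of zero that is
regular on $K$. Such a transform depends continuously on $\ell$, $\xi(z_0)$ and
$\Omega(z_0)$.

For $p=1$, replacing $\ell$ by $\ell+\epsilon Z\Omega(z_0)^{-1}$ with $Z$
symmetric preserves \eqref{pencil}. The body of $\Omega(z_0)$ is symmetric and
invertible, say $PP^\t$. With $Z=P\diag(1,\dots,N)P^\t$, the body of the new $\ell$
has distinct nonzero eigenvalues for large $\epsilon$, and hence for all but
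finitely many $\epsilon$. A constant change of basis does not alter the $s_{ij}$.
So we may assume that $\ell=\diag(k_j^2)$ with distinct nonzero bodies.

Now \eqref{con} determines the off-diagonal entries of $\Omega$ and leaves
$\xi(z_0)$ and the $\Omega_{jj}(z_0)$ free. After another small perturbation, the
$j$-th component of $\xi$ is $\xi^{j+}+\xi^{j-}$, where
$\xi^{j\pm}=a_j^\pm\xi(\pm k_j,\zeta_j^\pm)$ with $a_j^\pm$ invertible.

Replace $-k_j$ by $-k_j+\epsilon$ in $\xi^{j-}$, and form a datum from the $2N$
functions $\xi^{j\pm}$, with potential $\Omega^\epsilon$. After rescaling, it is of
the type that leads to \eqref{sol}. The constants
$\gamma_j=\Omega^\epsilon_{j+,j-}(z_0)$ satisfy $\gamma_j^{-1}=O(\epsilon)$, and
$\Omega^\epsilon_{j-,j+}(z_0)=\gamma_j+O(1)$. Choose
$\Omega^\epsilon_{j-,j-}(z_0)=-\gamma_j$, and choose $\Omega^\epsilon_{j+,j+}(z_0)$
so that these four entries add up to $\Omega_{jj}(z_0)$.

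The right hand sides of \eqref{pot} converge as $\epsilon\to0$. Hence, in the
basis $(\xi^{j+}+\xi^{j-},\xi^{j-})$ and in $C^\sigma(K)$,
\[
\Omega^\epsilon=\begin{pmatrix}\Omega+o(1)&O(1)\\O(1)&-\diag(\gamma_j)+O(1)\end{pmatrix},
\qquad
(\Omega^\epsilon)^{-1}\to\begin{pmatrix}\Omega^{-1}&0\\0&0\end{pmatrix}.
\]
So $s_{10}$ and $s_{1,-1}$ converge to those of the given datum.
\end{proof}

The parameters in the Corollary are in general complex, and the approximants may be
singular outside the chosen compact set.

For $N=1$, the choices $c_1=1/(2k)$ and $c_1=\I/(2k)$ in \eqref{sol} give,
respectively, the supersoliton and the superkink
\begin{gather*}
\alpha=2k^2(\theta+\zeta)\operatorname{sech}^2(kx+k^3t),\\
\Phi=2\arctan\exp\Big(2kx-\frac t{2k}+(2k\theta+\theta_t)\zeta+\theta_t\theta\Big).
\end{gather*}
Their bodies are not zero, so by the Theorem they lie outside the closure of the
Pfaffian transforms of the zero solution.

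\begin{thebibliography}{99}
\bibitem{mr} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. \textbf{98} (1985) 65.
\bibitem{mathieu} P. Mathieu, J. Math. Phys. \textbf{29} (1988) 2499.
\bibitem{lm} Q. P. Liu and M. Ma\~nas, \emph{Pfaffian solutions for the
Manin-Radul-Mathieu SUSY KdV and SUSY sine-Gordon equations},
arXiv:solv-int/9806005.
\bibitem{crg} A. S. Carstea, A. Ramani and B. Grammaticos, Nonlinearity
\textbf{14} (2001) 1419.
\bibitem{grc} B. Grammaticos, A. Ramani and A. S. Carstea, J. Phys. A \textbf{34}
(2001) 4881.
\bibitem{dj} L. Delisle and A. Jaouadi, \emph{A classification of
Hirota-integrable supersymmetric bilinear KdV-type equations}, arXiv:2609.14372.
\bibitem{lx} Q. P. Liu and Y. F. Xie, Phys. Lett. A \textbf{325} (2004) 139.
\bibitem{shs} M. Siddiq, M. Hassan and U. Saleem, \emph{On Darboux transformation
of the supersymmetric sine-Gordon equation}, arXiv:hep-th/0605094.
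\bibitem{ln} C. X. Li and J. J. C. Nimmo, \emph{Darboux transformations for a
twisted derivation and quasideterminant solutions to the super KdV equation},
arXiv:0911.1413.
\bibitem{xll} L.-L. Xue, D. Levi and Q. P. Liu, \emph{Supersymmetric KdV equation:
Darboux transformation and discrete systems}, arXiv:1311.0152.
\bibitem{mal} B. Malgrange, Ann. Inst. Fourier \textbf{6} (1956) 271.
\bibitem{mar} V. A. Marchenko, \emph{The Cauchy problem for the KdV equation with
non-decreasing initial data}, in \emph{What is Integrability?}, Springer, 1991.
\bibitem{gkz} F. Gesztesy, W. Karwowski and Z. Zhao, Bull. Amer. Math. Soc.
\textbf{27} (1992) 266.
\bibitem{ds} V. G. Drinfeld and V. V. Sokolov, J. Soviet Math. \textbf{30} (1985) 1975.
\bibitem{tu} C.-L. Terng and K. Uhlenbeck, Comm. Pure Appl. Math. \textbf{53}
(2000) 1.
\bibitem{bgk} H. Bart, I. Gohberg and M. A. Kaashoek, \emph{Minimal Factorization
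of Matrix and Operator Functions}, Birkh\"auser, 1979.
\bibitem{sak} A. L. Sakhnovich, Inverse Problems \textbf{10} (1994) 699.
\bibitem{cg} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions
and Singular Integral Operators}, Birkh\"auser, 1981.
\end{thebibliography}

\end{document}
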